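\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[a4paper,centering]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\hh}{\mathcal H^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tg}{_{\mathrm{tan}}}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Slip and duality on rough interfaces]{On slip surfaces and stress--strain duality\\ in perfect plasticity with rough interfaces}
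\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bounded deformation, divergence-free fields, traces, $\beta$-numbers, perfect plasticity, semicontinuity}
\subjclass[2020]{74C05, 26B30, 49J45, 28A75}

\begin{abstract}
We characterize the jumps of incompressible fields of bounded deformation. Across a rectifiable set, they are exactly the integrable sections of a family of subspaces of the tangent planes, defined by a Dini condition on the flatness of the set. This determines all the tangential tractions of a stress on a Lipschitz boundary, and decides when the traction of Francfort and Giacomini is independent of the approximating sequence. On some $C^1$ domains it is completely undetermined, and no boundary slip can occur. We then identify the plastic dissipation and the pointwise flow rule for yield sets of bounded variation, and in particular for arbitrary phases of finite perimeter.
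\end{abstract}

\maketitle

\section{Introduction}

This paper extends to rough hypersurfaces $\Sigma\subset\R^n$ the identity
\begin{equation}\label{classical}
[\sigma_D:p]\res\Sigma=(\sigma\nu)\tg\cdot[u]\,\hh\res\Sigma ,
\end{equation}
which gives the work done by a stress $\sigma$ on the plastic slip $[u]$, and is classical when $\Sigma$ is of class $C^2$.

Here $u$ is a displacement of bounded deformation, and its strain $Eu=e+p$ is the sum of an elastic part $e\in L^2$ and of a trace-free measure $p$. The deviator $\sigma_D$ of the stress lies in a bounded convex set $K(x)$. The pressure is unconstrained, so that $\sigma$ is in general unbounded.

\smallskip\noindent
\emph{The purpose of the paper.}
The full traction $\sigma\nu$ is only a distribution, and it cannot be projected on the tangent planes of a rough surface. On a Lipschitz boundary, Francfort and Giacomini \cite[Section 1.2]{FG12} therefore define $(\sigma\nu)\tg$ as a weak$^*$ limit of the tangential tractions of smooth approximations of $\sigma$. The limit is known to be unique if the boundary is $C^2$ outside a closed $\hh$-null set. The general case was left undecided, and in \cite{BDV} the $C^2$ hypothesis is imposed expressly to avoid the difficulty. We answer the following two questions.
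\begin{itemize}
\item[(Q1)] On which Lipschitz boundaries is the tangential traction independent of the approximation, and what can be said on the others?
\item[(Q2)] What are the dissipation and the flow rule of a composite whose phases are only sets of finite perimeter, or whose yield set is a $BV$ function of $x$?
\end{itemize}

\smallskip\noindent
\emph{The literature on the problem.}
The stress--strain duality is due to Kohn and Temam \cite{KT}; see \cite{Anz} for the scalar pairing, and \cite{Suq,Tem,DDM} for its use in plasticity. Composites with piecewise smooth interfaces are studied in \cite{FG12,FG14}, where the dissipation on an interface is found to be an inf-convolution of the two neighbouring ones. Solombrino \cite{Sol} shows that this dissipation is a supremum of stress--strain dualities, and uses the supremum as an abstract definition for general yield sets. Lower semicontinuity for a yield set depending on a $W^{1,n}$ variable is proved in \cite{CO}.

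Roughness is known to restrict traces. Filonov \cite{Fil} and Costabel \cite{Cos} construct domains on which a tangent field of class $H^1$, respectively $W^{1/q+\eps,q}$, must vanish on the boundary. Their argument uses the fractional smoothness of the trace, which is not available in $W^{1,1}$ or $BD$. At this endpoint, Jerison and Kenig \cite[Theorem 1.2(b)]{JK} give a $C^1$ domain on which $W^{2,1}$ regularity fails for the Dirichlet problem. On $C^2$ domains, instead, every $L^1$ function is the normal derivative of a $W^{2,1}$ function vanishing on the boundary \cite{Dem}. We know of no earlier criterion separating the two behaviours.

\smallskip\noindent
\emph{Description of the results.}
To each point $x$ of a Lipschitz graph we attach a linear space $V(x)$, the \emph{slip space} (Definition~\ref{d:V}). It consists of the directions along which the graph is flat at small scales, with a summable error. Theorem~\ref{t:jumps} shows that the jumps of $BD$ fields with divergence in $L^2$ lie in $V$, and that every integrable section of $V$ is the jump of a divergence-free $BV$ field. In the plane the criterion reads
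\begin{equation}\label{dini}
V(x)\neq\{0\}\quad\Longleftrightarrow\quad\sum_k\beta_1(x,2^{-k})<\infty ,
\end{equation}
where $\beta_1$ is the $L^1$ version of Jones' number \cite{Jon}. On a general Lipschitz graph only the squares of these numbers are summable almost everywhere \cite{Dor}.

Theorem~\ref{t:tractions} answers (Q1). The component of the traction along $V$ is determined by $\sigma$, and the other components take every value allowed by the yield condition. Hence the traction is unique for all stresses if and only if $V$ is almost everywhere the whole tangent plane. This can fail on $C^1$ domains. We construct one with $V=\{0\}$ almost everywhere; there, the relaxed Dirichlet condition of plasticity coincides with the classical one.

Question (Q2) is answered by Theorems~\ref{t:repr}, \ref{t:relax} and~\ref{t:flow}. The inf-convolution formula gives the exact relaxed dissipation for yield sets of bounded variation, the Cantor part of $p$ included. Identity \eqref{classical} and the flow rule hold on every rectifiable set, once the traction is read as a section of $V$. The statements that involve boundary conditions are given for a displacement prescribed on the whole boundary.

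Two tools are needed. To extend a section of $V$ we must choose a slip direction at each scale without looking at the finer ones. We do this with Sellke's theorem on chasing convex functions \cite{Sel}. To prove semicontinuity we integrate by parts the divergence of a composite field $B(x,u(x))$, a technique used for scalar $u$ in \cite{DFV,CDM}. As in \cite{FPS}, the field $B(x,\cdot)$ is a gradient, so that only $Eu$ enters the chain rule. A logarithmic cut-off of its potential replaces truncation, which is not available in $BD$.

\smallskip\noindent
\emph{Plan of the paper.}
Section~\ref{s:prelim} collects known results. The slip spaces are introduced in Section~\ref{s:V} and identified with the admissible jumps in Section~\ref{s:jumps}. Section~\ref{s:tractions} deals with tractions. Sections~\ref{s:pair}, \ref{s:relax} and~\ref{s:flow} treat heterogeneous materials: the pairing, the relaxation formula and the flow rule.

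\section{Notation and preliminary results}\label{s:prelim}

Throughout, $n\geq2$, $n'=n/(n-1)$, and $\Omega\subset\R^n$ is a bounded connected Lipschitz open set with outer normal $\nu$. We write $\M$ for the symmetric matrices, $\M_D$ for the trace-free ones, $\sigma_D$ for the projection of $\sigma$ on $\M_D$, and $a\tg=a-(a\cdot\nu)\nu$.

A \emph{Lipschitz graph} is, up to a rotation, a set $\Sigma=\{y_n=g(y')\}$ with $g\colon\R^{n-1}\to\R$ Lipschitz. We set $h(y)=y_n-g(y')$ and $\Sigma^\pm=\{\pm h>0\}$, and let the normal $\nu$ point into $\Sigma^+$. On hypersurfaces, ``a.e.'' refers to $\hh$. In Sections~\ref{s:V} and~\ref{s:jumps}, constants depend only on $n$ and on the Lipschitz constant $L$ of $g$, unless the context indicates otherwise.

\subsection{Functions of bounded variation and deformation}
We use the following facts; see \cite{AFP,ACD,Bab,Tem}. On a connected Lipschitz set $D$, every $u\in BD(D)$ satisfies the Korn--Poincar\'e inequality $\|u-\rho\|_{L^{n'}(D)}\le C|Eu|(D)$ for some infinitesimal rigid motion $\rho$. The measure $Eu$ vanishes on $\hh$-null sets, and the jump set $J_u$ is countably rectifiable. On a Lipschitz graph $\Sigma$, $u$ has one-sided Lebesgue limits $u^\pm$ a.e., and $Eu\res\Sigma=[u]\odot\nu\,\hh\res\Sigma$ with $[u]=u^+-u^-$. If $u$ has compact support, then $\|u^\pm\|_{L^1(\Sigma)}\le C|Eu|(\R^n)$.

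If $\lambda$ is a Radon measure, then $\lambda(B_r(x)\setminus\Sigma)=o(r^{n-1})$ for a.e.\ $x\in\Sigma$. If $f\in BV_{\rm loc}$, then $\hh$-a.e.\ $x\notin J_f$ is a Lebesgue point of $f$ with $|Df|(B_r(x))=o(r^{n-1})$.

\subsection{The divergence equation and the stresses}
Let $D$ be a John domain and $1<q<\infty$. By \cite{ADM}, for every $F\in L^q(D)$ with zero mean there is $z\in W^{1,q}_0(D;\R^n)$, given by a linear operator independent of $q$, such that
\begin{equation}\label{bog}
\Div z=F,\qquad\|\nabla z\|_{L^q}\le C\|F\|_{L^q}.
\end{equation}
The constant is uniform over the rescaled images of a cube under uniformly bi-Lipschitz maps. By duality, every $\sigma\in L^2(D;\M)$ satisfies
\begin{equation}\label{necas}
\inf_{c\in\R}\|\sigma-cI\|_{L^q(D)}\le C|D|^{1/q}\big(\|\sigma_D\|_{L^\infty(D)}+\|\Div\sigma\|_{L^n(D)}\big).
\end{equation}

\begin{lemma}\label{l:approx}
Let $K\subset\M_D$ be closed and convex, and let $\sigma,\Div\sigma\in L^q(\Omega)$ with $q<\infty$ and $\sigma_D\in K$ a.e. Then there are $\sigma_k\in C^\infty(\overline\Omega;\M)$ with $(\sigma_k)_D\in K$, such that $\sigma_k\to\sigma$ and $\Div\sigma_k\to\Div\sigma$ in $L^q$.
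\end{lemma}

\begin{proof}
Take $\sigma_k=\sum_i\eta_i\,(\sigma*\rho^i_k)$. Here $(\eta_i)$ is a partition of unity subordinate to the charts of $\Omega$, and the mollifiers $\rho_k^i$ average over small balls in the interior cone of the $i$-th chart. The error term $\sum_i(\sigma*\rho_k^i)\nabla\eta_i$ in the divergence tends to $\sigma\nabla\sum_i\eta_i=0$.
\end{proof}

\subsection{Chasing convex functions}
The next result is \cite[Theorem 1.1]{Sel}. Its point is that $s_j$ is chosen without knowledge of $f_{j+1},f_{j+2},\dots$

\begin{theorem}[Sellke]\label{t:sellke}
Let $a\in\R^n$. To every finite sequence of convex functions $f_1,\dots,f_j\colon\R^n\to[0,\infty)$ one can assign a point $s_j=s_j(f_1,\dots,f_j)$ in such a way that
\[
\sum_{j=1}^k\big(|s_j-s_{j-1}|+f_j(s_j)\big)\le(n+1)\sum_{j=1}^k\big(|y_j-y_{j-1}|+f_j(y_j)\big)
\]
for all $k$ and all $y_1,\dots,y_k\in\R^n$, where $s_0=y_0=a$.
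\end{theorem}

\section{Definition and basic properties of the slip spaces}\label{s:V}

Let $\Sigma$ be a Lipschitz graph. For $x\in\Sigma$, $r>0$ and $a\in\R^n$ we set
\[
\beta(x,r;a):=\sup\Big\{r^{1-n}\int_\Sigma\varphi\,a\cdot\nu\,d\hh:\ \varphi=0\text{ outside }B_r(x),\ \operatorname{Lip}\varphi\le1/r\Big\}.
\]
This is a seminorm in $a$, bounded by $C|a|$ and Borel in $x$. Moreover,
\begin{equation}\label{mono}
\beta(y,s;a)\le(r/s)^n\beta(x,r;a)\qquad\text{if }B_s(y)\subset B_r(x).
\end{equation}

\begin{definition}[Slip space]\label{d:V}
The space $V(x)=V_\Sigma(x)$ is the set of limits of the sequences $(a_k)\subset\R^n$ such that
\begin{equation}\label{defV}
\sum_k\big(|a_{k+1}-a_k|+\beta(x,2^{-k};a_k)\big)<\infty .
\end{equation}
We denote by $\Pi(x)$ the orthogonal projection onto $V(x)$. A \emph{section} of $V$ is a measurable $f$ with $f(x)\in V(x)$ a.e.
\end{definition}

The definition is local, so it also applies to $\partial\Omega$. Clearly $V(x)$ is a linear space. Testing with $\varphi=(1-|\cdot-x|/r)^+$ shows that $V(x)\subset\nu(x)^\perp$ at every Lebesgue point of $\nu$. We shall measure the distance from $V(x)$ by means of
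\[
N_m(x,a):=\inf_{(a_k)_{k\ge m}}\Big\{|a_m-a|+\sum_{k\ge m}\big(|a_{k+1}-a_k|+\beta(x,2^{-k};a_k)\big)\Big\}.
\]

\begin{lemma}\label{l:N}
The function $N_m$ is Borel in $x$ and a seminorm in $a$, with $N_m(x,a)\le|a|$. Moreover $N_m(x,a)\to\dist(a,V(x))$ as $m\to\infty$. In particular, $\Pi$ is a Borel map.
\end{lemma}

\begin{proof}
The bound follows by taking $a_k=0$. By a diagonal argument, $N_m$ is the supremum of the infima of the truncated sums, and these are Borel. A sequence of finite cost converges to a point of $V(x)$ whose distance from $a$ is at most the cost. Conversely, if $a_k\to b$ satisfies \eqref{defV}, its tails give $\limsup_mN_m(x,a)\le|a-b|$.
\end{proof}

For explicit computations we use
\begin{equation}\label{graph}
\int_\Sigma\varphi\,a\cdot\nu\,d\hh=\int_{\R^{n-1}}\varphi(y',g(y'))\,(a_n-a'\cdot\nabla g)\,dy',
\end{equation}
and we set $\beta_1(x,r):=\inf_{\ell}r^{-n}\int_{|y'-x'|<r}|g-\ell|\,dy'$, the infimum being over affine functions.

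\begin{proposition}\label{p:jones}
For a.e.\ $x\in\Sigma$, if $\sum_k\beta_1(x,2^{-k})<\infty$, then $V(x)=\nu(x)^\perp$. If $n=2$, then \eqref{dini} holds for a.e.\ $x$.
\end{proposition}

\begin{proof}
Let $\ell_k$ be optimal at scale $2^{-k}$. Then $|\nabla\ell_{k+1}-\nabla\ell_k|\le C\beta_1(x,2^{-k})$. For $a'\in\R^{n-1}$ put $a_k=(a',a'\cdot\nabla\ell_k)$. An integration by parts in \eqref{graph} gives $\beta(x,2^{-k};a_k)\le C|a'|\beta_1(x,2^{-k})$. Hence $\dim V(x)\geq n-1$.

Let $n=2$ and let $a_k\to a\ne0$ satisfy \eqref{defV}. Since $a\perp\nu(x)$, its first component is not zero. Fix a power of two $C_0$ large with respect to $L$, and let $r=2^{-k}/C_0$. If $\zeta$ vanishes outside $(x_1-r,x_1+r)$ and $|\zeta'|\le1/r$, then \eqref{graph} gives
\[
\Big|\int\zeta'\,(a_{k,1}\,g-a_{k,2}\,y_1)\,dy_1\Big|\le Cr\,\beta(x,2^{-k};a_k).
\]
Here $r\zeta'$ is an arbitrary function with zero mean and bounded by $1$. By duality, $|a_{k,1}|\beta_1(x,r)\le C\beta(x,2^{-k};a_k)$.
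\end{proof}

The next example is in the spirit of Rudin's function with infinite radial variation \cite{Rud}.

\begin{example}[$C^1$ graphs without slip]\label{ex:rough}
For $G\colon\R\to\R$ let $\gamma(G;t,r)$ be the supremum of $\int_{-1}^1G(t+rs)\zeta(s)\,ds$ over the $1$-Lipschitz functions $\zeta$ with zero mean and $\zeta(\pm1)=0$. This seminorm is controlled by the oscillation of $G$ on $[t-r,t+r]$, and $\gamma(\cos(\cdot/r);t,r)\ge c_0>0$ for all $t$. We construct a continuous periodic $G$ such that
\begin{equation}\label{Gdiv}
\sum_k\gamma(G;t,2^{-k})=\infty\qquad\text{for a.e. }t.
\end{equation}

Let $G=\sum_jG_j$ with $G_j(t)=c_j\theta_j(t)\cos(t/\ell_j)$, where the $\ell_j$ are decreasing negative powers of two. The indices are split into consecutive blocks. The $m$-th block has $8^m$ indices, and on it $c_j=8^{-m}$ and $\theta_j=\omega(2^mS_j)$. Here $S_j$ is the sum of the terms preceding $G_j$ in the block, and $\omega\in C_c^\infty((-2,2);[0,1])$ equals $1$ on $[-1,1]$. The partial sums of the $m$-th block are bounded by $2^{1-m}+8^{-m}$, so the series converges uniformly. We choose $\ell_j$ inductively, so small that:
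\begin{itemize}
\item[(a)] $\theta_j$ and $\sum_{i<j}G_i$ oscillate by at most $2^{-j}$ on intervals of length $2\ell_j$;
\item[(b)] $\gamma(G_j;t,\ell_i)\le2^{-j}$ for all $t$ and all $i<j$;
\item[(c)] $2|\fint_0^{2\pi}S_jG_j|\le c_j^2$.
\end{itemize}
By (a) and (b), $\gamma(G;t,\ell_j)\ge c_0c_j\theta_j(t)-C2^{-j}$. By (c), in the $m$-th block $\fint S_j^2\le2\cdot8^{-m}$, and hence $\fint(1-\theta_j)\le2^{1-m}$. Therefore the sum of $c_j\theta_j(t)$ over the $m$-th block tends to $1$ for a.e.\ $t$, and \eqref{Gdiv} follows.

Let $g_0'=G$, $\eps>0$, $0\le d\le n-1$, and $g(y')=\eps\sum_{d<i<n}g_0(y_i)$. Then
\[
V(x)=\operatorname{span}\{e_1,\dots,e_d\}\qquad\text{for a.e. }x\in\Sigma .
\]
Indeed, $\beta(x,r;e_j)=0$ for $j\le d$. For $d<i<n$, insert in \eqref{graph} the product of $\zeta((y_i-x_i)/r)$ and of hat functions of width $r$ in the other variables. Since $\zeta$ has zero mean, only the term $a_i\partial_ig$ contributes. Thus $\eps|a_i|\gamma(G;x_i,r)\le C\beta(x,C_0r;a)$, with $C_0$ a fixed power of two. By \eqref{Gdiv}, every $a\in V(x)$ has $a_i=0$ for $d<i<n$. Then $a_n=0$ as well, because $a\perp\nu(x)$.
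\end{example}

\section{The jumps of incompressible fields}\label{s:jumps}

\begin{theorem}\label{t:jumps}
Let $\Sigma$ be a Lipschitz graph.
\begin{itemize}
\item[(i)] Let $U$ be open and $u\in BD_{\rm loc}(U)$, with $\Div u\in L^q_{\rm loc}(U)$ for some $q>1$. Then $[u](x)\in V_\Sigma(x)$ for a.e.\ $x\in\Sigma\cap U$.
\item[(ii)] Let $D=\Sigma^+$ or $D=\Omega$. Every section $f\in L^1(\partial D;\R^n)$ of $V$ is the trace of a field $u\in W^{1,1}(D;\R^n)$ with
\[
\Div u=0,\qquad\|u\|_{W^{1,1}(D)}\le C\|f\|_{L^1(\partial D)} .
\]
The field can be chosen to vanish at any prescribed distance from $\spt f$. The sections that are traces of divergence-free fields in $W^{1,1}\cap L^2$ are dense in $L^1$ among all integrable sections.
\end{itemize}
\end{theorem}

Since $f\cdot\nu=0$, the extension of $u$ by zero in (ii) is a divergence-free $BV$ field on $\R^n$. We begin with (i), and write $r_k=2^{-k}$.

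\begin{lemma}\label{l:osc}
Let $u\in BD(\R^n)$. For a.e.\ $x\in\Sigma$ there are vectors $a_k$, $k\geq0$, such that
\[
\sum_kr_k^{-n}\int_{B_{r_k}(x)\cap\Sigma^+}|u-a_k|\,dy<\infty .
\]
Consequently $\sum_k|a_{k+1}-a_k|<\infty$ and $a_k\to u^+(x)$.
\end{lemma}

\begin{proof}
Let $\Gamma=\{y_n>2L|y'|\}$, and choose a basis $\xi_1,\dots,\xi_n$ with $\overline B_1+\xi_i\subset\Gamma$. Let $D$ be the convex hull of the balls $B_1+\xi_i$ and $\frac12(B_1+\xi_i)$. Then $\overline D\subset\Gamma$, and $D\cap\frac12D$ contains a ball. On $D_k:=x+r_kD$ we have $h\ge cr_k$. Fix $R$ with $D\subset B_R$ and $B_1+[0,1]\xi_i\subset B_R$, and put
\[
\eps_k(x):=r_k^{-n}\int_{B_{Rr_k}(x)\cap\Sigma^+}h\,d|Eu| .
\]
By Fubini's theorem,
\[
\int_\Sigma\sum_k\eps_k\,d\hh\le C\int_{\Sigma^+}\sum_{r_k\ge ch(y)}\frac{h(y)}{r_k}\,d|Eu|(y)\le C|Eu|(\Sigma^+).
\]
Fix $x$ with $\sum_k\eps_k(x)<\infty$. The Korn--Poincar\'e inequality gives rigid motions $\rho_k(y)=a_k+A_k(y-x)$ with $\fint_{D_k}|u-\rho_k|\le C\eps_k$. Comparing $\rho_k$ and $\rho_{k+1}$ on $D_k\cap D_{k+1}$, we get
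\[
r_{k+1}|A_{k+1}|\le\tfrac12r_k|A_k|+C(\eps_k+\eps_{k+1}).
\]
Hence $\sum_kr_k|A_k|<\infty$, and so $\sum_k\fint_{D_k}|u-a_k|<\infty$.

It remains to reach the surface. The derivative of $u\cdot\xi_i$ in the direction $\xi_i$ is $Eu\,\xi_i\cdot\xi_i$, and $z-t\xi_i\in\Sigma^+$ implies $t\le Ch(z)$. By slicing,
\[
\int_{B_{r_k}(x)\cap\Sigma^+}|(u(y+r_k\xi_i)-u(y))\cdot\xi_i|\,dy\le Cr_k^n\eps_k .
\]
Since $y+r_k\xi_i\in D_k$ and the $\xi_i$ form a basis, the series in the statement converges. The last assertion follows from $|B_r(x)\cap\Sigma^+|\ge cr^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:jumps}(i)]
Multiplying by a cut-off function and decreasing $q$, we may assume that $U=\R^n$ and that $u$ has compact support. Let $a_k^\pm$ be given by Lemma~\ref{l:osc} on the two sides of $\Sigma$. For every $\varphi$ admissible in the definition of $\beta(x,r_k;\cdot)$,
\[
\int_\Sigma\varphi\,(a_k^+-a_k^-)\cdot\nu\,d\hh=\sum_\pm\int_{\Sigma^\pm}(u-a_k^\pm)\cdot\nabla\varphi\,dy+\int\varphi\Div u\,dy .
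\]
Therefore
\[
\beta(x,r_k;a_k^+-a_k^-)\le\sum_\pm r_k^{-n}\int_{B_{r_k}(x)\cap\Sigma^\pm}|u-a_k^\pm|+r_k^{1-n}\int_{B_{r_k}(x)}|\Div u| .
\]
The integral over $x\in\Sigma$ of the last term is at most $C\int_{\{|h|<Cr_k\}}|\Div u|=O(r_k^{1-1/q})$, which is summable. Hence $a_k^+-a_k^-$ satisfies \eqref{defV} for a.e.\ $x$, and it converges to $[u](x)$.
\end{proof}

For the converse we identify $\Sigma$ with $\R^{n-1}$ by projection. A dyadic cube $Q\subset\R^{n-1}$ of generation $k\in\mathbb Z$ has side $\ell(Q)=2^{-k}$ and parent $\widehat Q$. We denote by $x_Q$ the point of $\Sigma$ above its lowest vertex.

Let $\psi_Q$ be the continuous function that is multilinear on each cube of generation $k$, equals $1$ at $x_Q'$, and vanishes at the other vertices of that generation. These functions sum to $1$, and
\[
\psi_Q=\sum_{Q'}w_{QQ'}\psi_{Q'},\qquad w_{QQ'}:=\psi_Q(x'_{Q'})\ge0,\qquad\sum_Qw_{QQ'}=1,
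\]
where $Q'$ has generation $k+1$. Put $\chi_k=\min\{1,(2-2^k|h|)^+\}$ and
\begin{equation}\label{refine}
\Psi_Q:=\psi_Q\chi_k,\qquad\phi_Q:=\psi_Q(\chi_k-\chi_{k+1})=\Psi_Q-\sum_{Q'}w_{QQ'}\Psi_{Q'} .
\end{equation}
The $\phi_Q$ form a Whitney partition of unity of $\Sigma^+$.

Finally, let $\beta_Q:=\beta(x_Q,\Lambda\ell(Q);\cdot)$. Here $\Lambda=\Lambda(n,L)$ is so large that the ball $B_{\Lambda\ell(Q)}(x_Q)$ contains $\spt\Psi_Q$ and the balls $B_{\ell(Q)}(x)$, $x\in Q$. By \eqref{mono} there is an integer $\kappa=\kappa(n,L)$ such that
\begin{equation}\label{betaQ}
c\,\beta(x,\ell(Q);\cdot)\le\beta_Q\le C\beta(x,2^\kappa\ell(Q);\cdot)\qquad\text{for }x\in Q .
\end{equation}

The next proof combines a dyadic extension as in \cite{Var} with a decomposition of the divergence along Whitney regions as in \cite{DRS}.

\begin{lemma}\label{l:local}
Let $|a|=1$, $0<\eps<1$, and let $Q_0$ be a dyadic cube of generation $m\ge0$ with $\fint_{Q_0}N_{m-\kappa}(x,a)\,dx'\le\eps^2$. Then there is a divergence-free $u\in W^{1,1}\cap L^2(\Sigma^+;\R^n)$, vanishing outside $B_{C2^{-m}}(x_{Q_0})$, whose trace is a section of $V$ and such that
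\[
\|u\|_{W^{1,1}}\le C|Q_0|,\qquad\|u-a\chi_{Q_0}\|_{L^1(\Sigma)}\le C\eps|Q_0| .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: choice of the directions.}
For $Q\subset Q_0$, apply Theorem~\ref{t:sellke} with starting point $a$ to the functions $\beta_P$, where $P$ runs through the dyadic chain from $Q_0$ to $Q$. Let $s_Q$ be the last point chosen and $c_Q$ the cost accumulated up to it. The cost is nondecreasing along chains, and $|s_Q-a|\le c_Q$. By \eqref{betaQ},
\begin{equation}\label{cost}
c_Q\le C_1N_{m-\kappa}(x,a)\qquad\text{for every }x\in Q.
\end{equation}
Set $a_Q=s_Q$ if $Q\subset Q_0$ and $c_Q\le C_1\eps$, and $a_Q=0$ for every other dyadic cube. Put $d_Q=a_Q-a_{\widehat Q}$. Along each chain the sum of $|d_Q|+\beta_Q(a_Q)$ is at most $2(1+C_1)$. Integrating over $Q_0$, we obtain
\begin{equation}\label{sum}
\sum_Q|Q|\big(|d_Q|+\beta_Q(a_Q)\big)\le C|Q_0| .
\end{equation}
The limit $a_\infty(x)$ of $a_Q$ along the cubes containing $x$ is bounded, and it belongs to $V(x)$ by \eqref{betaQ}. By \eqref{cost}, $|a_\infty-a|\le C_1\eps$ on $Q_0$, outside a set of measure at most $\eps|Q_0|$.

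\emph{Step 2: a first extension.}
Let
\[
v:=\sum_Qa_Q\phi_Q=\sum_Pd_P\Theta_P,\qquad\text{where }\Theta_P:=\sum_{Q\subset P}\phi_Q .
\]
We claim that
\begin{equation}\label{vest}
\sum_Q\Big(\ell(Q)^n\|\nabla v\|_{L^\infty(\spt\phi_Q)}+\frac1{\ell(Q)}\int_{\Sigma^+\cap\,\spt\Psi_Q}|v-a_Q|\Big)\le C\sum_P|P||d_P| .
\end{equation}
Since $a_Q=\sum_{P\supset Q}d_P$, it suffices to bound the left side by $C|P|$ when $v=\Theta_P$, with $a_Q=1$ for $Q\subset P$ and $a_Q=0$ otherwise.

If $\ell(Q)\le4\ell(P)$, the term of index $Q$ is at most $C\ell(Q)^{n-1}$, and it vanishes unless $\dist(Q,\partial P)\le C\ell(Q)$. Each generation contains at most $C(\ell(P)/\ell(Q))^{n-2}$ such cubes. If $\ell(Q)>4\ell(P)$, the term is at most $C\ell(P)^n/\ell(Q)$, and it is nonzero for a bounded number of cubes in each generation. Summing the two geometric series proves the claim.

In particular $v\in W^{1,1}(\Sigma^+)$. Since $\Theta_P$ has trace $\chi_P$, the trace of $v$ is $a_\infty$, and so $v\cdot\nu=0$ on $\Sigma$.

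\emph{Step 3: correction of the divergence.}
Let $F=\Div v$. For $Q$ of generation at least $m-1$ put
\[
\mu_Q:=\int_{\Sigma^+}F\Psi_Q=-\int_{\Sigma^+}(v-a_Q)\cdot\nabla\Psi_Q+\int_\Sigma\Psi_Q\,a_Q\cdot\nu\,d\hh .
\]
The last integral is at most $C|Q|\beta_Q(a_Q)$ in absolute value. By \eqref{sum} and \eqref{vest}, $\sum_Q|\mu_Q|\le C|Q_0|$. Also $|\mu_Q|\le C|Q|$, because the $a_Q$ are bounded. With $b_Q:=\phi_Q/\int_{\Sigma^+}\phi_Q$, define on $\Sigma^+$
\[
F_Q:=F\phi_Q-\mu_Qb_Q+\sum_{Q'}w_{QQ'}\mu_{Q'}b_{Q'},\qquad F_*:=\sum_{\ell(Q)=2^{1-m}}\mu_Qb_Q .
\]
By \eqref{refine}, $F_Q$ has zero mean. It is supported in
\[
W_Q:=\{|y'-x_Q'|_\infty<3\ell(Q),\ \ell(Q)/8<h<4\ell(Q)\},
\]
and
\begin{equation}\label{FQ}
\ell(Q)\|F_Q\|_\infty\le C,\qquad\sum_Q\ell(Q)^n\|F_Q\|_\infty\le C|Q_0| .
\end{equation}
Since $\chi_{m-1}=1$ on $\spt v$, the sum telescopes to $\sum_QF_Q=F-F_*$, and $\int F_*=\int F=0$. The function $F_*$ is bounded by $C2^m$ and is supported in a region of the same type as $W_Q$, of size $C2^{-m}$.

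Let $z_Q\in H^1_0(W_Q)$ and $z_*$ be given by \eqref{bog} with $q=2$ and data $F_Q$, $F_*$. The constants are uniform, and
\[
\|\nabla z_Q\|_{L^1}\le C\ell(Q)^n\|F_Q\|_\infty,\qquad\|z_Q\|_{L^2}^2\le C\ell(Q)^{n+2}\|F_Q\|_\infty^2 .
\]
The sets $W_Q$ have bounded overlap. By \eqref{FQ}, the series $z=z_*+\sum_Qz_Q$ converges in $W^{1,1}\cap L^2$. Its sum has zero trace, $\Div z=F$, and $\|\nabla z\|_{L^1}\le C|Q_0|$. All the terms vanish outside $B_{C2^{-m}}(x_{Q_0})$, so $u=v-z$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:jumps}(ii)]
Let $D=\Sigma^+$, and fix $\eps,\delta\in(0,1/2)$. Call a dyadic cube $Q$ of generation $m$ \emph{good} if $\ell(Q)\le\delta$ and, for some $a\ne0$,
\[
\fint_Q\big(|f(y)-a|+N_{m-\kappa}(y,a)\big)\,dy'\le\eps^2|a| .
\]
By Lemma~\ref{l:N}, the functions $e_j(y)=\sup_{l\ge j}N_l(y,f(y))$ are bounded by $|f|$ and decrease to $0$ a.e. Moreover $N_l(y,a)\le e_j(y)+|f(y)-a|$ for $l\geq j$. Apply Lebesgue's theorem to $f$ and to all the $e_j$. For a.e.\ $x$ with $f(x)\ne0$, it shows that every small cube containing $x$ is good, with $a=f(x)$.

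The maximal good cubes are thus disjoint and cover almost all of $\{f\ne0\}$. On each of them $|a||Q|\le2\int_Q|f|$. Apply Lemma~\ref{l:local} to $a/|a|$, multiply by $|a|$, and sum over a sufficiently large finite family of these cubes. If $\eps=\eps(n,L)$ is small, we obtain a divergence-free $u_1\in W^{1,1}\cap L^2$, supported within distance $C\delta$ of $\spt f$, such that
\[
\|u_1\|_{W^{1,1}}\le C\|f\|_{L^1(\Sigma)},\qquad\|f-u_1\|_{L^1(\Sigma)}\le\tfrac12\|f\|_{L^1(\Sigma)} .
\]
The remainder $f-u_1$ is again a section of $V$. We iterate, halving $\delta$ at each step. The sum of the resulting series is the required field, and the partial sums prove the density statement.

If $D=\Omega$, split $f$ into finitely many sections, each compactly supported in a chart, and take $\delta$ small.
\end{proof}

Let $\Sigma$ and $\Sigma'$ be two Lipschitz graphs. Applying (ii) to one and (i) to the other, we see that $V_\Sigma=V_{\Sigma'}$ a.e.\ on $\Sigma\cap\Sigma'$. Hence $V_S$ is defined a.e.\ on every countably rectifiable Borel set $S$. Splitting $S$ into pieces of graphs with $L\le1$ and summing, we obtain the following.

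\begin{corollary}\label{c:rect}
Let $S$ be an oriented countably rectifiable set and $f\in L^1(S;\R^n)$. The following are equivalent:
\begin{itemize}
\item[(a)] $f$ is a section of $V_S$;
\item[(b)] $f=[u]$ a.e.\ on $S$, for some $u\in BD(\R^n)$ with $\Div u\in L^2$;
\item[(c)] $D^su=f\otimes\nu\,\hh\res S$, for some $u\in BV(\R^n;\R^n)$ with $\Div u=0$.
\end{itemize}
\end{corollary}

\begin{corollary}\label{c:noslip}
For every $n\geq2$ there is a bounded $C^1$ domain $\Omega\subset\R^n$ with $V_{\partial\Omega}=\{0\}$ a.e. On this domain, every $u\in BD(\Omega)$ with $\Div u\in L^2(\Omega)$ and $u\cdot\nu=0$ on $\partial\Omega$ has zero trace.
\end{corollary}

\begin{proof}
Take $g$ as in Example~\ref{ex:rough} with $d=0$ and $\eps$ small, and let $\Omega=\{|y|^2-1<g(y')\}$. Away from $\{y_n=0\}$, the map $y\mapsto(y',|y|^2-1)$ is a smooth local diffeomorphism taking $\partial\Omega$ into the graph of $g$. Its Piola transform preserves divergence-free $BV_{\rm loc}$ fields, and multiplies their jumps by invertible matrices. By Theorem~\ref{t:jumps}, every integrable section of $V_{\partial\Omega}$ vanishes. The last assertion follows from Theorem~\ref{t:jumps}(i), applied to the extension of $u$ by zero.
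\end{proof}

\section{The tangential tractions}\label{s:tractions}

Let $K\subset\M_D$ be a compact convex neighbourhood of $0$, with support function $H$. Let $\sigma\in L^2(\Omega;\M)$ satisfy $\Div\sigma\in L^2$ and $\sigma_D\in K$ a.e.

\begin{definition}\label{d:traction}
A field $t\in L^\infty(\partial\Omega;\R^n)$ is a \emph{tangential traction} of $\sigma$ if there are $\sigma_k\in C^\infty(\overline\Omega;\M)$ with $(\sigma_k)_D\in K$, such that $\sigma_k\to\sigma$ and $\Div\sigma_k\to\Div\sigma$ in $L^2$, and $(\sigma_k\nu)\tg\rightharpoonup t$ weakly$^*$ in $L^\infty(\partial\Omega)$.
\end{definition}

The definition of \cite{FG12} corresponds to the ball $K$ of radius $\|\sigma_D\|_\infty$. Since $(\sigma_k\nu)\tg=((\sigma_k)_D\nu)\tg$ is bounded, Lemma~\ref{l:approx} shows that tangential tractions exist.

\begin{theorem}\label{t:tractions}
There is a unique bounded section $t_\sigma$ of $V_{\partial\Omega}$ such that the tangential tractions of $\sigma$ are exactly the measurable fields $t$ with
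\begin{equation}\label{alltr}
t(x)\in(K\nu(x))\tg,\qquad\Pi(x)t(x)=t_\sigma(x)\qquad\text{for a.e. }x\in\partial\Omega .
\end{equation}
\end{theorem}

\begin{proof}
Let $t$ be a tangential traction. The first condition in \eqref{alltr} is convex and closed, so it passes to the weak$^*$ limit. Let $u\in W^{1,1}\cap L^2$ be divergence-free, with trace in $V$. Green's formula for $\sigma_k$ gives, in the limit,
\begin{equation}\label{green}
\int_{\partial\Omega}t\cdot u\,d\hh=\int_\Omega(\sigma_D:Eu+u\cdot\Div\sigma)\,dx .
\end{equation}
By the density statement in Theorem~\ref{t:jumps}(ii), the section $t_\sigma:=\Pi t$ depends only on $\sigma$.

Conversely, let $t$ satisfy \eqref{alltr}. Consider the convex set
\[
\mathcal C=\big\{(\tau,\Div\tau,(\tau\nu)\tg):\ \tau\in C^\infty(\overline\Omega;\M),\ \tau_D\in K\big\}.
\]
It suffices to show that $(\sigma,\Div\sigma,t)$ lies in the $L^2$ closure of $\mathcal C$. Otherwise there are $e,u\in L^2(\Omega)$, a tangent field $b\in L^2(\partial\Omega)$ and $c\in\R$ such that
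\[
\mathcal L(\tau):=\int_{\partial\Omega}b\cdot\tau\nu-\int_\Omega(e:\tau+u\cdot\Div\tau)\le c
\]
for every smooth $\tau$ with $\tau_D\in K$, while
\begin{equation}\label{sep}
\int_{\partial\Omega}b\cdot t-\int_\Omega(e:\sigma+u\cdot\Div\sigma)>c .
\end{equation}

Since $K$ contains a ball, $|\mathcal L(\tau)|\le C\|\tau_D\|_\infty$. Thus $\mathcal L$ is represented by an $\M_D$-valued measure $p$ on $\overline\Omega$, and $\int_{\overline\Omega}H(p)\le c$. It follows that $Eu=e+p$ in $\Omega$, so that $u\in BD(\Omega)$ and $\Div u=\tr e\in L^2$. By Green's formula, $p=(b-u)\odot\nu\,\hh$ on $\partial\Omega$. Since $p$ is trace-free, $u\cdot\nu=0$ there. Theorem~\ref{t:jumps}(i), applied to the extension of $u$ by zero, shows that the trace of $u$ is a section of $V$.

Let $(\sigma_k)$ be any sequence as in Definition~\ref{d:traction}, with traction $t_0$. Then
\[
\int_{\partial\Omega}u\cdot\sigma_k\nu-\int_\Omega(e:\sigma_k+u\cdot\Div\sigma_k)=\int_\Omega\sigma_k:dp\le\int_\Omega H(p).
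\]
We pass to the limit and use $u\cdot t_0=u\cdot t_\sigma=u\cdot t$. Then we add the integral over $\partial\Omega$ of the inequality $(b-u)\cdot t\le H((b-u)\odot\nu)$. The left side of \eqref{sep} turns out to be at most $\int_{\overline\Omega}H(p)\le c$, a contradiction.
\end{proof}

\begin{corollary}
Every stress has a unique tangential traction if and only if $V(x)=\nu(x)^\perp$ for a.e.\ $x\in\partial\Omega$. For $n=2$ this means that $\sum_k\beta_1(x,2^{-k})<\infty$ a.e. On the $C^1$ domain of Corollary~\ref{c:noslip}, every measurable field with values in $(K\nu)\tg$ is a tangential traction of every stress.
\end{corollary}

\begin{proof}
Only the necessity of $V=\nu^\perp$ needs a comment. If $\sigma$ is smooth and compactly supported, then $t_\sigma=0$. Hence every sufficiently small tangent field orthogonal to $V$ satisfies \eqref{alltr}.
\end{proof}

\section{Assumptions on the yield sets and representation of the pairing}\label{s:pair}

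From now on the yield set depends on $x\in\Omega$. We denote by $H(x,\cdot)$ its support function, and assume the following.
\begin{itemize}
\item[(k1)] $K(x)\subset\M_D$ is compact and convex, and $\alpha|\xi|\le H(x,\xi)\le\alpha^{-1}|\xi|$ on $\M_D$ for a fixed $\alpha>0$.
\item[(k2)] For every $\xi\in\M_D$, the function $H(\cdot,\xi)$ is a limit in $L^\infty(\Omega)$ of functions in $BV(\Omega)$.
\end{itemize}

\begin{example}
Condition (k2) holds if $K$ is constant on each set of a Caccioppoli partition. It also holds if there are finitely many phases of finite perimeter and $K$ is uniformly continuous on each of them, or if $K(x)=k(x)K_0$ with $k\in BV(\Omega)$. No ordering of the phases and no uniform bound on the variations is required.
\end{example}

Outside $\Omega$ we let $K(x)$ be the ball of radius $\alpha^{-1}$, so that $\partial\Omega$ becomes one more interface. Fix a countable family $\mathcal F\subset BV_{\rm loc}(\R^n)$ whose uniform closure contains all the functions $H(\cdot,\xi)$. Let $S_K$ be the union of the jump sets of its elements.

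At $\hh$-a.e.\ $x\notin S_K$, all the functions $H(\cdot,\xi)$ have Lebesgue limits $\widetilde H(x,\xi)$, which form the support function of a set $\widetilde K(x)$. In the same way, one-sided limits $H^\pm$ and $K^\pm$ exist a.e.\ on every oriented rectifiable set. There we define
\[
\mathcal T(x):=(K^+(x)\nu)\tg\cap(K^-(x)\nu)\tg
\]
and, for $a\perp\nu$,
\[
H_J(x,a):=\max_{t\in\mathcal T(x)}t\cdot a=\min_{b\perp\nu}\big\{H^+(x,b\odot\nu)+H^-(x,(a-b)\odot\nu)\big\}.
\]

Subtracting the boundary datum, we may work with a homogeneous Dirichlet condition. Let $\mathcal A$ be the set of triples $(u,e,p)$ such that $u\in BD(\R^n)$ and $e\in L^2(\R^n;\M)$ vanish outside $\Omega$, and $p=Eu-e$ is trace-free. The set $J_u$ includes the points of $\partial\Omega$ where the datum is not attained. Let $\mathcal A_0\subset\mathcal A$ consist of the triples with $u\in H^1_0(\Omega;\R^n)$. Since $|p|(S_K\setminus J_u)=0$, we can define the \emph{dissipation}
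\begin{equation}\label{diss}
\mathcal D(p):=\int_{\Omega\setminus J_u}\widetilde H\Big(x,\frac{dp}{d|p|}\Big)\,d|p|+\int_{J_u}H_J(x,[u])\,d\hh\ \ge\ \alpha|p|(\overline\Omega).
\end{equation}

Let $\mathcal S$ be the set of stresses $\sigma\in L^2(\Omega;\M)$ with $\Div\sigma\in L^n$ and $\sigma_D(x)\in K(x)$ a.e. By \eqref{necas}, they belong to $L^q$ for all $q<\infty$. Following \cite{KT,FG12}, for $\varphi\in C^1(\R^n)$ we set
\begin{equation}\label{pairing}
[\sigma_D:p](\varphi):=-\int_\Omega\big(\varphi\,\sigma:e+\varphi\,u\cdot\Div\sigma+\sigma u\cdot\nabla\varphi\big)\,dx .
\end{equation}
For smooth $\sigma$ this equals $\int\varphi\,\sigma_D:dp$. By Lemma~\ref{l:approx} with $q=n$, the pairing is therefore a measure, and
\begin{equation}\label{bound}
\big|[\sigma_D:p]\big|\le\|\sigma_D\|_\infty|p| .
\end{equation}
Its total mass is denoted by $\langle\sigma_D,p\rangle$.

\begin{theorem}\label{t:repr}
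Assume \textup{(k1)--(k2)}, and let $\sigma\in\mathcal S$.
\begin{itemize}
\item[(i)] Let $(u,e,p)\in\mathcal A$, and let $\widehat\sigma$ be a weak$^*$ cluster point in $L^\infty(|p|)$ of the mollifications of $\sigma_D$. On $\Omega\setminus J_u$ we have $[\sigma_D:p]=\widehat\sigma:p$, and $\widehat\sigma(x)\in\widetilde K(x)$ for $|p|$-a.e.\ $x$.
\item[(ii)] On every oriented countably rectifiable set $S\subset\overline\Omega$ there is a unique section $t_\sigma$ of $V_S$ such that
\begin{equation}\label{onS}
[\sigma_D:p]\res S=t_\sigma\cdot[u]\,\hh\res S\qquad\text{for all }(u,e,p)\in\mathcal A .
\end{equation}
Moreover, $t_\sigma(x)\in\Pi(x)\mathcal T(x)$ a.e.\ on $S$.
\end{itemize}
In particular, $\langle\sigma_D,p\rangle\le\mathcal D(p)$.
\end{theorem}

\begin{proof}
(i) For $\varphi\in C^1_c(\Omega)$, \eqref{pairing} is the limit of $\int\varphi\,(\sigma_D*\rho_\eps):dp$. For each $\xi$ we have $(\sigma_D*\rho_\eps):\xi\le H(\cdot,\xi)*\rho_\eps$. The right side converges boundedly to $\widetilde H(\cdot,\xi)$ at $|p|$-a.e.\ point outside $J_u$.

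(ii) We may assume that $S$ is contained in $\partial\Omega$, or is a piece of a Lipschitz graph compactly contained in $\Omega$. By Theorem~\ref{t:jumps}, the jumps on $S$ of the elements of $\mathcal A$ are exactly the integrable sections of $V_S$. The pairing is linear in $(u,e,p)$. By \eqref{bound}, its mass on $S$ is thus a bounded linear functional of $[u]\in L^1(S)$, and it is represented by a unique bounded section $t_\sigma$. For a Borel set $B\subset S$, take $(u',e',p')\in\mathcal A$ with $[u']=\chi_B[u]$ on $S$. By \eqref{bound},
\[
[\sigma_D:p](B)=[\sigma_D:p'](S)=\int_Bt_\sigma\cdot[u]\,d\hh ,
\]
which is \eqref{onS}.

It remains to prove that
\begin{equation}\label{upper}
t_\sigma\cdot[u]\le H_J(x,[u])\qquad\text{a.e. on }S .
\end{equation}
Indeed, choosing $[u]=\Pi a$ with $a\in\mathbb Q^n$, we then get $t_\sigma\in\Pi\mathcal T$.

We blow up at a generic point $x\in S$. Choose coordinates with $\nu(x)=e_n$, and if $x\in\partial\Omega$ reverse the orientation so that $\Omega$ lies on the positive side. Let $Y$ be a fixed cylinder centred at $0$ which the rescaled graphs cross laterally, and let $Y^+=Y\cap\{y_n>0\}$. By \eqref{necas}, there are constants $c_r$ such that $\sigma_r=\sigma(x+r\,\cdot)-c_rI$, extended by zero outside $(\Omega-x)/r$, is bounded in $L^{2n}(Y)$. Subtracting $c_rI$ does not change the pairing.

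Along a sequence $r\to0$, $\sigma_r$ converges weakly to some $\sigma_\infty$. The limit is divergence-free in $Y$, or in $Y^+$ in the boundary case. There its deviator lies in $K^\pm(x)$ for $\pm y_n>0$. The functions $u(x+r\,\cdot)$ are bounded in $L^{n'}(Y)$ and converge in $L^1(Y)$ to $u^\pm(x)$ on $\{\pm y_n>0\}$.

Test \eqref{pairing} with $r^{1-n}\varphi((\cdot-x)/r)$, where $\varphi\in C^1_c(Y)$. The first two terms tend to zero, because $\int_{B_r(x)}|e|^2=o(r^{n-1})$ and $\|\Div\sigma\|_{L^n(B_r(x))}\to0$. With $a=[u](x)$, we obtain
\begin{equation}\label{blow}
t_\sigma(x)\cdot a\int_{\{y_n=0\}}\varphi\,dy'=-\int_{Y^+}\sigma_\infty a\cdot\nabla\varphi\,dy .
\end{equation}
Fix a test function $\eta(y')\ge0$ with integral $1$, and let $t(s)=\int\eta(y')(\sigma_\infty e_n)\tg(y',s)\,dy'$. Then $t(s)\in(K^\pm(x)e_n)\tg$ for a.e.\ $\pm s>0$. Since $\Div\sigma_\infty=0$, the function $t$ is absolutely continuous across $s=0$, or up to $s=0$ in the boundary case. In the latter case $K^+\subset K^-$, so in both cases $t(0)\in\mathcal T(x)$. Taking $\varphi=\eta(y')\zeta(y_n)$ in \eqref{blow}, we find $t_\sigma(x)\cdot a=t(0)\cdot a$. This proves \eqref{upper}.
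\end{proof}

\begin{remark}
By \eqref{green}, on $\partial\Omega$ the section $t_\sigma$ is the one of Theorem~\ref{t:tractions}. Thus \eqref{onS} is the form taken by \eqref{classical} on a rough surface. The undetermined part of the traction does no work, because slip in those directions is impossible.
\end{remark}

\section{Semicontinuity and relaxation}\label{s:relax}

The main difficulty is to show that strain cannot concentrate at low cost in soft inclusions of small perimeter. Fix a radially nonincreasing $\varphi\in C^1_c(B_1;[0,1])$ with $\varphi=1$ on $\overline B_{1/2}$.

\begin{lemma}\label{l:soft}
For every $A,\eps>0$ there is $\delta>0$ with the following property. Let $\Sigma$ be a $C^1$ graph whose normal is within $\delta$ of a unit vector $\nu_0$ in $B_1$. Let $\sigma=\sigma^\pm$ on $\Sigma^\pm$, where $\sigma^\pm\in\M$, $|\sigma^\pm|\le A$ and $\sigma^+\nu_0=\sigma^-\nu_0$. Let $Z\subset B_1$ satisfy $|Z|+P(Z;B_1)\le\delta$.

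Then for every $v\in H^1(B_1;\R^n)$ with $\int_{B_1}|Ev|\le A$ there is a measurable $\vartheta\colon B_1\to[0,1]$, vanishing on $Z$, such that
\[
\int_{B_1}(1-\vartheta)\,dy\le\eps,\qquad\Big|\int_{B_1}\varphi\,(1-\vartheta)\,\sigma:Ev\,dy\Big|\le\eps .
\]
\end{lemma}

\begin{proof}
Constants depend on $n$, $A$ and $\varphi$. Subtracting a rigid motion, we may assume that $\|v\|_{L^{n'}(B_1)}+\|\varphi v\|_{L^1(\Sigma)}\le C$. Given $\eta\in(0,1)$ and $M>1$, take a logarithmic cut-off $\theta\in C_c^\infty(\R^n;[0,1])$ with
\[
\theta=1\text{ on }\overline B_M,\qquad|z||\nabla\theta(z)|+|z|^2|\nabla^2\theta(z)|\le\eta .
\]
Define $B(y,z):=\nabla_z\big(\tfrac12\theta(z)\,\sigma(y)z\cdot z\big)$. This field is bounded by a constant $C_{\eta,M}$, it equals $\sigma z$ for $|z|\le M$, and
\[
|B-\theta\sigma z|\le C\eta|z|,\qquad|D_zB-\theta\sigma|\le C\eta .
\]
Since $D_zB$ is symmetric, the bounded $BV$ field $X(y)=B(y,v(y))$ satisfies
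\[
\Div X=D_zB(y,v):Ev\,dy+\lambda_1,\qquad\text{while}\quad\Div(\sigma v)=\sigma:Ev\,dy+\lambda_2 .
\]
The measures $\lambda_1,\lambda_2$ are carried by $\Sigma$. Because $\sigma^+\nu_0=\sigma^-\nu_0$, they are bounded by $C(\eta+\delta)|v|\,\hh\res\Sigma$.

Let $G=B_1\setminus Z$ and $\vartheta=\chi_G\,\theta(v)$. By the product rule in $BV$, $\Div(\chi_GX)$ differs from $\chi_G^*\Div X$ by a measure of mass at most $C_{\eta,M}\delta$. Testing $\Div(\sigma v-\chi_GX)$ with $\varphi$, we obtain
\[
\Big|\int\varphi(1-\vartheta)\,\sigma:Ev\Big|\le C\int_{B_1}|\sigma v-\chi_GX|+C(\eta+\delta)+C_{\eta,M}\delta .
\]
Both $1-\vartheta$ and $\sigma v-\chi_GX$ vanish outside $Z\cup\{|v|>M\}$, a set of measure at most $\delta+CM^{-n'}$. Moreover $|\sigma v-\chi_GX|\le C|v|$. By H\"older's inequality, the integral on the right is at most $C(\delta+M^{-n'})^{1/n}$. It suffices to choose first $\eta$ and $M$, and then $\delta$.
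\end{proof}

\begin{theorem}\label{t:relax}
Assume \textup{(k1)--(k2)}. For every $(u,e,p)\in\mathcal A$,
\begin{equation}\label{relax}
\mathcal D(p)=\sup_{\sigma\in\mathcal S}\langle\sigma_D,p\rangle=\inf\Big\{\liminf_k\int_\Omega H(x,p_k)\,dx\Big\},
\end{equation}
where the infimum is over the sequences $(u_k,e_k,p_k)\in\mathcal A_0$ with $u_k\to u$ in $L^{n'}$ and $e_k\to e$ in $L^2$. In particular, $\mathcal D$ is lower semicontinuous on $\mathcal A$ for the weak convergence of $(u,e)$ in $L^{n'}\times L^2$.
\end{theorem}

\begin{proof}
\emph{Step 1: duality.}
Consider on $L^{n'}\times L^2$ the functional equal to $\int_\Omega H(x,p)\,dx$ on $\mathcal A_0$ and to $+\infty$ elsewhere. It is convex and positively homogeneous. Its lower semicontinuous envelope is therefore the supremum of the linear functionals $-\int_\Omega(f\cdot u+\sigma:e)$ below it. Taking $p=0$, and then $u=0$, we see that these are exactly the functionals with $f=\Div\sigma$ and $\sigma\in\mathcal S$. This proves the second equality in \eqref{relax}.

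By Theorem~\ref{t:repr}, it remains to show that $\mathcal D(p)$ does not exceed the infimum. Take an admissible sequence along which $\int H(x,p_k)\,dx$ has a finite limit and $H(x,p_k)\,dx\rightharpoonup\mu$ weakly$^*$ on $\R^n$. We prove that $d\mu/d|p|$ is at least the density with respect to $|p|$ of the measure in \eqref{diss}.

Cover almost all of $J_u$ by countably many $C^1$ graphs, and fix a $|p|$-generic point $x$. At $x$ the measure $\mu+(1+|e|^2)\,dy$ has finite density with respect to $|p|$. Set $m_r=|p|(\overline B_r(x))$. There are radii $r\to0$ with $m_r\le2^{n+1}m_{r/2}$, since otherwise $m_r=o(r^n)$, which happens only on a $|p|$-null set. We use only these radii, and write $\varphi_r=\varphi((\cdot-x)/r)$.

\emph{Step 2: the test stress.}
Fix $s\in(0,1)$. If $x\notin J_u$, choose $\kappa\in\widetilde K(x)$ with $\kappa:\frac{dp}{d|p|}(x)=\widetilde H(x,\frac{dp}{d|p|}(x))$. Put $\sigma^\pm=(1-s)\kappa$, and let $\Sigma$ be any hyperplane through $x$; in this case $H^\pm$ stands for $\widetilde H$.

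If $x\in J_u$, let $\Sigma$ be the $C^1$ graph through $x$, and $\nu=\nu(x)$. Choose $t\in\mathcal T(x)$ with $t\cdot[u](x)=H_J(x,[u](x))$, and $\kappa^\pm\in K^\pm(x)$ with $(\kappa^\pm\nu)\tg=t$. Put
\[
\sigma^\pm=(1-s)\big(\kappa^\pm-(\kappa^\pm\nu\cdot\nu)I\big),\qquad\text{so that}\quad\sigma^\pm\nu=(1-s)t .
\]

In both cases let $\sigma=\sigma^\pm$ on $\Sigma^\pm$. Then $\sigma_D^\pm:\xi\le H^\pm(x,\xi)-s\alpha|\xi|$ for all $\xi\in\M_D$. Take a finite net $(\xi_i)$ in the unit sphere of $\M_D$, and functions $f_i\in\mathcal F$ uniformly close to $H(\cdot,\xi_i)$. Let
\[
f(y)=\sum_i|f_i(y)-f_i^\pm(x)|\qquad\text{on }\Sigma^\pm .
\]
If the net and the approximations are fine enough, there is $c>0$ such that $\sigma_D(y)\in K(y)$ for a.e.\ $y$ with $f(y)\le2c$.

Since $x$ is generic, $\int_{B_r(x)}f=o(r^n)$ and $|Df|(B_r(x))=o(r^{n-1})$. When $x\in J_u$, the part of $Df$ on $\Sigma$ is small because $x$ is a Lebesgue point of the traces $f_i^\pm$. By the coarea formula there is a level $\lambda_r\in(c,2c)$ such that $Z_r=\{f>\lambda_r\}\cap B_r(x)$ satisfies
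\[
r^{-n}|Z_r|+r^{1-n}P(Z_r;B_r(x))\to0 .
\]

\emph{Step 3: the lower bound.}
The functions $v_k(y)=r^{n-1}m_r^{-1}u_k(x+ry)$ satisfy $\limsup_k\int_{B_1}|Ev_k|<A$, with $A$ independent of small $r$. Fix $\eps\in(0,1)$. For small $r$ and large $k$, Lemma~\ref{l:soft} applies to them. Scaling back, it gives weights $\vartheta_k$ on $B_r(x)$ that vanish on $Z_r$. Since $p_k$ is trace-free and $H\ge0$,
\[
\begin{split}
\int\varphi_rH(y,p_k)&\ge\int\varphi_r\vartheta_k\,\sigma:p_k\\
&=\int\varphi_r\,\sigma:p_k-\int\varphi_r(1-\vartheta_k)\,\sigma:Eu_k+\int\varphi_r(1-\vartheta_k)\,\sigma:e_k\\
&\ge\int\varphi_r\,\sigma:p_k-\eps m_r-C\sqrt\eps\int_{B_r(x)}(1+|e_k|^2).
\end{split}
\]
With $C$ depending on $x$ but not on $r$ or $\eps$, we deduce that
\begin{equation}\label{low}
\int\varphi_r\,d\mu\ge\liminf_k\int\varphi_r\,\sigma:p_k\,dy-C\sqrt\eps\int\varphi_r\,d|p| .
\end{equation}

If $x\notin J_u$, then $\sigma$ is constant and the lower limit equals $\int\varphi_r\,\sigma:dp$. Dividing \eqref{low} by $\int\varphi_r\,d|p|$ and letting $r$, $\eps$ and $s$ tend to zero, we obtain $\frac{d\mu}{d|p|}(x)\ge\widetilde H(x,\frac{dp}{d|p|}(x))$.

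If $x\in J_u$, we write
\[
\int\varphi_r\,\sigma:p_k=-\int\sigma u_k\cdot\nabla\varphi_r-\int\varphi_r\,\sigma:e_k-\int_\Sigma\varphi_r\,u_k\cdot(\sigma^+-\sigma^-)\nu_\Sigma\,d\hh .
\]
The trace inequality gives $\limsup_k\int_\Sigma\varphi_r|u_k|\le Cr^{n-1}$. Moreover $(\sigma^+-\sigma^-)\nu_\Sigma$ is continuous and vanishes at $x$, and $\int_{B_r(x)}|e|=o(r^{n-1})$. Blowing up $u$ in the first term, we conclude that
\[
\liminf_k\int\varphi_r\,\sigma:p_k=r^{n-1}\Big((1-s)\,t\cdot[u](x)\int_{\nu^\perp}\varphi\,d\hh+o(1)\Big).
\]
Since $\int\varphi_r\,d|p|=r^{n-1}\big(|[u](x)\odot\nu|\int_{\nu^\perp}\varphi\,d\hh+o(1)\big)$, inequality \eqref{low} yields
\[
\frac{d\mu}{d|p|}(x)\ge\frac{H_J(x,[u](x))}{|[u](x)\odot\nu|} .
\]
Integrating with respect to $|p|$ completes the proof.
\end{proof}

\section{The flow rule}\label{s:flow}

By Theorem~\ref{t:relax}, Hill's principle of maximum plastic work for $\sigma\in\mathcal S$ and a rate $(v,e,q)\in\mathcal A$ reads $\langle\sigma_D,q\rangle=\mathcal D(q)$. By Theorem~\ref{t:repr}, it is equivalent to the pointwise conditions
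\begin{equation}\label{flow}
\begin{aligned}
&\frac{dq}{d|q|}\in\mathcal N_{\widetilde K(x)}(\widehat\sigma(x))&&|q|\text{-a.e. in }\Omega\setminus J_v,\\
&[v]\in V(x)\cap\mathcal N_{\Pi(x)\mathcal T(x)}(t_\sigma(x))&&\hh\text{-a.e. on }J_v,
\end{aligned}
\end{equation}
where $\mathcal N$ denotes the normal cone. We conclude by showing that the Prandtl--Reuss problem with this flow rule is solvable. The argument is the classical one, based on the evolution of the stress \cite{Suq}.

Let $\mathbb A(x)$ be a bounded measurable, symmetric and uniformly positive definite compliance tensor. Let $\mathcal K=\{\sigma\in\mathcal S:\Div\sigma=0\}$, and let $w\in H^1(0,1;H^1(\Omega;\R^n))$ be the imposed displacement.

\begin{theorem}\label{t:flow}
Assume \textup{(k1)--(k2)}, and let $\sigma_0\in\mathcal K$. There are $\sigma\in H^1(0,1;L^2)$ and $v\in L^2(0,1;L^{n'})$, with $\sigma(0)=\sigma_0$ and $\sigma(s)\in\mathcal K$ for all $s$, such that for a.e.\ $s$
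\[
\big(v(s),\ \mathbb A\dot\sigma(s)-E\dot w(s),\ q(s)\big)\in\mathcal A
\]
for some measure $q(s)$, and \eqref{flow} holds. The stress $\sigma$ is unique.
\end{theorem}

Here $\dot w+v$ is the velocity and $q$ is the plastic strain rate.

\begin{proof}
The set $\mathcal K$ is closed and convex in $L^2$. By the theory of maximal monotone operators \cite{Bre}, there is a unique $\sigma\in H^1(0,1;L^2)$ with values in $\mathcal K$ and $\sigma(0)=\sigma_0$ such that $e:=\mathbb A\dot\sigma-E\dot w$ satisfies
\begin{equation}\label{VI}
\int_\Omega e(s):(\tau-\sigma(s))\,dx\ge0\qquad\text{for all }\tau\in\mathcal K\text{ and a.e. }s .
\end{equation}
For $\tau\in\mathcal K$ and $(v,e,q)\in\mathcal A$ we have $\langle\tau_D,q\rangle=-\int_\Omega\tau:e$. Hence \eqref{flow} implies \eqref{VI}, and the stress is unique.

For $e\in L^2$ let $m(e)=\inf\{\mathcal D(q):(v,e,q)\in\mathcal A\}$. By the coercivity in \eqref{diss} and Theorem~\ref{t:relax}, the infimum is attained when finite, and $m$ is convex, positively homogeneous and lower semicontinuous. As in Step~1 of that proof, the functional $e\mapsto-\int_\Omega\tau:e$ lies below $m$ exactly when $\tau\in\mathcal K$. By \eqref{VI},
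\[
m(e(s))=\sup_{\tau\in\mathcal K}\Big(-\int_\Omega\tau:e(s)\Big)=-\int_\Omega\sigma(s):e(s).
\]
Every minimizer $(v,e(s),q)$ therefore satisfies $\mathcal D(q)=\langle\sigma_D(s),q\rangle$, that is, \eqref{flow}. It also satisfies $\|v\|_{L^{n'}}\le C(1+\|\sigma(s)\|_{L^2})\|e(s)\|_{L^2}$. By lower semicontinuity and coercivity, the set of minimizers has a measurable graph in $(0,1)\times L^{n'}$. Aumann's selection theorem gives a measurable choice $v(s)$.
\end{proof}

\end{document}
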